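\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

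\title{Zero weight spaces span the character ring of the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E46; Secondary 20F55, 20C15, 20G07}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group, not necessarily connected, with maximal torus $T$. The Weyl group $W=N_G(T)/T$ acts on the zero weight space of every representation of $G$. We prove that every character of $W$ is an integer combination of the characters of these spaces. More generally, any finite set of multiplicities in the restriction of a virtual representation from $G$ to $N_G(T)$ can be prescribed at will. It follows that every representation of $W$ becomes a zero weight space once enough copies of the regular representation are added to it.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $G$ is a compact Lie group and $T$ is a maximal torus of $G$. Put $N=N_G(T)$ and $W=N/T$. DeBacker and Haley~\cite{DH} showed that the elliptic conjugacy classes of $W$ can be recovered from conjugacy classes of $G$. This paper shows that the whole character ring of $W$, with its integral structure, can be recovered from that of $G$. We allow $G$ to be disconnected, so twisted Weyl groups are included.

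\subsection*{The map $\omega_G$}
Write $R(H)$ for the ring of virtual complex representations of a compact group $H$. If $V$ is a representation of $G$, then $W$ acts on the zero weight space $V^T$. This defines an additive map
\[
\omega_G\colon R(G)\to R(W),\qquad V\mapsto V^T .
\]

Call $w\in W$ \emph{elliptic} if it fixes no nonzero vector in the Lie algebra of $T$. A lift $n\in N$ of such a $w$ moves every weight space of $V$ other than $V^T$. Therefore
\begin{equation}\label{eq:trace}
\operatorname{tr}(w\mid V^T)=\operatorname{tr}(n\mid V).
\end{equation}
The main theorem of~\cite{DH} says that the class of $n$ in $G$, or equivalently its Kac diagram, determines the class of $w$. By~\eqref{eq:trace}, this means that every function on the \emph{elliptic} classes is a \emph{complex} combination of zero weight characters. Both restrictions can be removed.

\begin{thmx}\label{thm:A}
For every compact Lie group $G$, the map $\omega_G\colon R(G)\to R(W)$ is surjective.
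\end{thmx}

Note that surjectivity over $\Z$ asks for more than the separation of classes. It requires that the character values of $G$ at the lifts $n$ satisfy no congruences beyond those satisfied by the character values of $W$.

\subsection*{Restriction to $N$}
The representations of $W$ are the representations of $N$ on which $T$ acts trivially. So Theorem~\ref{thm:A} is a special case of the following result, which we prove in Section~\ref{sec:proof}.

\begin{thmx}\label{thm:B}
Let $G$ be a compact Lie group. Suppose $\sigma_1,\dots,\sigma_s$ are distinct irreducible representations of $N$ and $m_1,\dots,m_s$ are integers. There is a $V\in R(G)$ such that, for each $i$, the multiplicity of $\sigma_i$ in $V|_N$ is $m_i$.
\end{thmx}

Thus branching multiplicities from $G$ to $N$ satisfy no finite linear relation, over $\Z$ or modulo any prime. This fails with $T$ in place of $N$, since weight multiplicities are $W$-invariant.

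\subsection*{Earlier work and applications}
For $G=\mathrm{SU}_n$, Schur--Weyl duality realizes each irreducible representation of $S_n$ as a zero weight space; see Gutkin~\cite{Gu}, Kostant~\cite{Ko}, and Gay~\cite{Ga}. This fails in general (Example~\ref{ex:G2}), and the question of what survives has a long history, surveyed in~\cite{Hu}. The zero weight spaces of the finitely many small representations are related to the Springer correspondence by Reeder~\cite{R1} and Achar--Henderson~\cite{AH}. A character formula for an arbitrary $V^T$ is given in~\cite{R3}. The classes of lifts of elliptic elements are computed in~\cite{AHN} and~\cite{DH}. To our knowledge, the image of $\omega_G$ has not previously been determined for general $G$.

Section~\ref{sec:app} contains several applications. The main one is a form of the Gutkin--Kostant theorem that holds in every type: if $U$ is a representation of $W$, then $U\oplus\C[W]^{\oplus k}$ is the zero weight space of a genuine representation of $G$ for all large $k$. We also recover the theorem of~\cite{DH}, refine it at each prime, and characterize the classes in $G$ that come from elliptic elements.

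\begin{remark*}
The reduction of Theorem~\ref{thm:B} to simple groups rests on a uniform induction formula, Lemma~\ref{lem:cutoff}. The simple groups are then treated type by type, and we do not know a uniform argument for this step. Type $E_6$ uses a published computer calculation of Marin~\cite{Ma}. The calculations for the other exceptional types start from Carter's tables~\cite{C1} and can be checked by hand. No table of Kac diagrams is used.
\end{remark*}

\section{Notation and some known results}

\subsection{Notation}
We identify a virtual representation with its character. Let $\fg$ and $\ft$ be the Lie algebras of $G$ and $T$, and let $\fh=\ft\otimes\C$, regarded as a representation of $W$. Let $G^\circ$ be the identity component of $G$, and put $N^\circ=N\cap G^\circ$ and $W^\circ=N^\circ/T$. We have $G=NG^\circ$.

Fix a $G$-invariant inner product on $\fg$, and regard weights as real linear forms on $\ft$. The weights of an irreducible representation $\sigma$ of $N$ form one $W$-orbit. We write $\|\sigma\|$ for their common length.

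For $\xi\in\ft$, let $W_\xi$ be the stabilizer of $\xi$ in $W$. Define an ideal of $R(W)$ by
\[
J=\sum_{\xi\neq0}\Ind_{W_\xi}^W R(W_\xi).
\]
By Frobenius reciprocity, $J\otimes\C$ is the space of class functions that vanish on all elliptic elements.

\subsection{Known results}
The first result is Segal's induction~\cite{Se}, in the form given by Oliver~\cite{Ol}.

\begin{theorem}\label{thm:segal}
Suppose $L$ is a closed subgroup of $G$ and $u\in R(L)$. For $g\in G$ put
\[
(\ind_L^Gu)(g)=\sum_F e(F)\,u(x_F^{-1}gx_F).
\]
Here $F$ runs over the components of the fixed point set $(G/L)^g$, the coset $x_FL$ is any point of $F$, and $e(F)$ is the Euler characteristic. Then $\ind_L^Gu\in R(G)$.
\end{theorem}

The second is part of the Frenkel--Kac construction~\cite{FK}.

\begin{theorem}\label{thm:FK}
Suppose $\fg$ is simple and simply laced. Let $\cV=\bigoplus_{d\ge0}\cV_d$ be the irreducible level one vacuum module of the affine Lie algebra of $\fg\otimes\C$. Each $\cV_d$ is finite dimensional. Acting on the vacuum vector gives a graded isomorphism from $\Sym\bigl(\bigoplus_{k\ge1}\fh\otimes z^{-k}\bigr)$ onto the zero weight space of $\cV$.
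\end{theorem}

The third is taken from~\cite[Theorem 1.1 and Section 6]{Ma}. In type $A$ it goes back to Butler and Boorman.

\begin{theorem}\label{thm:marin}
The representation ring of a Weyl group of type $A_\ell$ or $E_6$ is generated, as a ring, by the exterior powers of the reflection representation.
\end{theorem}

(For $E_6$, Marin also includes the two linear characters among the generators. These are $\Lambda^0\fh$ and $\Lambda^6\fh$.)

The last result follows from Springer theory by the method of Reeder~\cite[Section 3]{R2}. The use of this method over $\Z$ is due to Solleveld~\cite{So}. We give a proof for the types that we need.

\begin{lemma}\label{lem:saturated}
Suppose $W$ is a Weyl group of type $G_2$, $F_4$, $E_7$, or $E_8$. Every element of $R(W)$ that vanishes on the elliptic elements lies in $J$.
\end{lemma}

\begin{proof}
We must show that $R(W)/J$ is torsion free. Let $\mathbf G$ be the complex adjoint group with Weyl group $W$. Let $\mathbf L$ be a Levi subgroup, $e$ a nilpotent element of its Lie algebra, and $A_{\mathbf L}(e)$ the component group of the centralizer of $e$ in $\mathbf L$. This group embeds in $A(e)=A_{\mathbf G}(e)$, because the centralizer of a torus in a connected group is connected. For $\phi\in R(A_{\mathbf L}(e))$, let $X_{\mathbf L}(e,\phi)\in R(W_{\mathbf L})$ be the multiplicity space of $\phi$ in the total cohomology of the Springer fiber of $e$. We use three standard facts.
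\begin{enumerate}
\item As $(e,\phi)$ runs over conjugacy classes of pairs with $\phi$ irreducible, the nonzero $X_{\mathbf L}(e,\phi)$ are unitriangularly related to the irreducible characters~\cite{BM}. So they form a $\Z$-basis of $R(W_{\mathbf L})$.
\item We have $\Ind_{W_{\mathbf L}}^WX_{\mathbf L}(e,\phi)=X_{\mathbf G}(e,\Ind_{A_{\mathbf L}(e)}^{A(e)}\phi)$; see~\cite{Ka} and~\cite[Section 3]{R2}.
\item If $e$ is not distinguished, then $A(e)\cong S_k$ with $k\le3$, and $X_{\mathbf G}(e,\phi)\ne0$ for every irreducible $\phi$; see~\cite[Sections 13.1 and 13.3]{C2}.
\end{enumerate}
By the first two facts, $R(W)/J$ is a direct sum indexed by nilpotent orbits. A distinguished orbit contributes a free group. By the third fact, any other orbit contributes the quotient of $R(S_k)$ by all characters induced from some family of subgroups, where $k\le 3$.

For $k\le2$ this quotient is $0$ or $\Z$. For $k=3$, let $s$ be the irreducible character of degree two. The subgroup by which we divide is either all of $R(S_3)$, or is spanned by one of the sets
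\[
\{1+\sgn+2s\},\qquad\{1+s,\ \sgn+s\},\qquad\{1+\sgn,\ s\}.
\]
In each case the quotient is torsion free.
\end{proof}

\section{Applications of the surjectivity of $\omega_G$}\label{sec:app}

In this section we assume Theorems~\ref{thm:A} and~\ref{thm:B}. Note that the trace of $w\in W$ on $V^T$ is the average of the character of $V$ over the coset $wT\subset N$.

\subsection{Every representation of $W$ is stably a zero weight space}

\begin{cor}\label{cor:stable}
Let $U$ be a representation of $W$. For every sufficiently large $k$ there is a finite dimensional representation $V$ of $G$ with $V^T\cong U\oplus\C[W]^{\oplus k}$.
\end{cor}

\begin{proof}
Put $M=|W|$, and let $\rho$ be half the sum of the positive roots. The group $G^\circ$ acts on the endomorphisms of the irreducible $\fg$-module of highest weight $(M-1)\rho$. Call this representation $P^\circ$. By Weyl's formula its character on $T$ is the product of $1+\alpha+\dots+\alpha^{M-1}$ over all roots $\alpha$. Hence its character on $G^\circ$ is
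\[
g\mapsto M^{-\dim T}\det\bigl(1+\Ad g+\dots+\Ad g^{M-1}\bigr).
\]
An element of $N^\circ\setminus T$ has a nontrivial $M$th root of unity as an eigenvalue on $\fh$, so this character vanishes there. Thus $P=\Ind_{G^\circ}^GP^\circ$ contains the trivial representation, and its character vanishes on $N\setminus T$.

By Theorem~\ref{thm:A} we may write $U=V_1^T-V_2^T$ for representations $V_1$ and $V_2$. Write $V_2\otimes P=V_2\oplus V_3$. The character of $(V_2\otimes P)^T$ vanishes away from $1\in W$. So, for some $j$,
\[
(V_2\oplus V_3)^T\cong\C[W]^{\oplus j}\quad\text{and}\quad(V_1\oplus V_3)^T\cong U\oplus\C[W]^{\oplus j}.
\]
Taking $U=\C[W]$ shows that two consecutive multiples of $\C[W]$ are zero weight spaces. Hence all large multiples are, and the result follows.
\end{proof}

\begin{example}\label{ex:G2}
The regular summands cannot be omitted. In type $G_2$, only the trivial and the seven dimensional representations have a one dimensional zero weight space. Reflections in long roots act trivially on both spaces. So the sign character is not a zero weight space.
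\end{example}

\subsection{Lifts of elliptic elements}
A lift $n$ of an elliptic $w$ has finite order, since $n^{|W|}$ lies in the finite group $T^w$. Part (1) below, applied to $G^\circ\rtimes\langle\vartheta\rangle$ for a pinned automorphism $\vartheta$, is the injectivity theorem of~\cite{DH}.

\begin{cor}
Suppose $n,n'\in N$ have elliptic images $w,w'\in W$.
\begin{enumerate}
\item If $n$ and $n'$ are conjugate in $G$, then $w$ and $w'$ are conjugate in $W$.
\item Let $p$ be any prime. If the $p'$-parts of $n$ and $n'$ are conjugate in $G$, then the $p'$-parts of $w$ and $w'$ are conjugate in $W$.
\end{enumerate}
Moreover, $g\in G$ is conjugate to a lift of an elliptic element if and only if $\operatorname{tr}(g\mid V)$ depends only on the $W$-module $V^T$.
\end{cor}

\begin{proof}
By~\eqref{eq:trace} and Theorem~\ref{thm:A}, the hypothesis of (1) implies that all characters of $W$ agree at $w$ and $w'$. The hypothesis of (2) implies that they agree modulo a prime above $p$. For a finite group, this is equivalent to the conjugacy of the $p'$-parts.

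One direction of the last assertion is~\eqref{eq:trace}. For the other, suppose that evaluation at $g$ factors through $\omega_G$. On characters it is then a linear combination of the averages over the cosets $wT$. By density, the same is true on continuous class functions. So the class of $g$ meets some coset $wT$ in a set of positive measure. Characters are analytic, so they are constant on $wT$, and $wT$ lies in the class of $g$.

Suppose $w$ fixes some $\xi\neq0$, and take $n\in wT$ and $M=|W|$. The elements $(n\exp s\xi)^M=n^M\exp(sM\xi)$ of $T$, for $s$ real, are then all conjugate to $g^M$. This is impossible, since a conjugacy class meets $T$ in a finite set.
\end{proof}

\subsection{Homogeneous bundles on the space of maximal tori}
Theorem~\ref{thm:B} and Frobenius reciprocity show that a homogeneous vector bundle on $G/N$ is determined by its space of sections. The same argument works modulo any integer.

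\begin{cor}
Suppose $U$ and $U'$ are representations of $N$ and $m\ge0$. Suppose that the multiplicities of each irreducible representation of $G$ in the spaces of sections of $G\times_NU$ and $G\times_NU'$ are congruent modulo $m$. Then $U-U'\in mR(N)$.\qed
\end{cor}

\section{Restriction to $N$ has dense image}\label{sec:proof}

Let $D(G)$ be the set of $U\in R(N)$ with the following property: for each $c>0$ there is a $V\in R(G)$ such that every irreducible constituent $\sigma$ of $U-V|_N$ has $\|\sigma\|>c$. Only finitely many $\sigma$ have $\|\sigma\|\le c$. So Theorem~\ref{thm:B} says that $D(G)=R(N)$.

The group $D(G)$ is the closure of the image of $R(G)$ in the evident topology on $R(N)$. Multiplication by a fixed element changes lengths of weights by a bounded amount, and so is continuous. It follows that $D(G)$ is a subring of $R(N)$.

The proof has two parts. Sections~\ref{sec:cutoff} and~\ref{sec:reduction} reduce Theorem~\ref{thm:B} to a statement about groups with simple Lie algebra. Sections~\ref{sec:ring} to~\ref{sec:E} prove that statement.

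\subsection{An induction formula}\label{sec:cutoff}
Fix $\xi\in\ft$, and let $L$ be its centralizer in $G$, with Lie algebra $\fl$. Then $T\subset L$, and the normalizer of $T$ in $L$ is $N_L=N\cap L$. Let $\fu$ be the sum of the root spaces with $\alpha(\xi)>0$. As representations of $L$ we have $(\fg/\fl)\otimes\C\cong\fu\oplus\bar\fu$.

For a positive multiple $M$ of $|W|$, define
\[
\Delta_M(l)=\det(1-l^M\mid\fu)\qquad(l\in L).
\]
This is the $M$th Adams operation applied to $\sum_i(-1)^i\Lambda^i\fu$, so $\Delta_M\in R(L)$. Multiplication by $\Delta_M$ makes induction commute with restriction to $N$.

\begin{lemma}\label{lem:cutoff}
For every $u\in R(L)$,
\[
\bigl(\ind_L^G(u\Delta_M)\bigr)\big|_N=\Ind_{N_L}^N\bigl((u\Delta_M)|_{N_L}\bigr).
\]
\end{lemma}

\begin{proof}
Identify $G/L$ with the orbit $\Ad(G)\xi$. Fix $n\in N$, and suppose that $\eta=\Ad(x)\xi$ is fixed by $n$ and $\Delta_M(x^{-1}nx)\ne0$. Then $n^M$ fixes no nonzero vector in the tangent space $[\fg,\eta]$. In particular, $\eta$ is an isolated fixed point of $n$. But $n^M$ lies in $T$, so it fixes $[\ft,\eta]$ pointwise. Hence $[\ft,\eta]=0$, that is, $\eta\in\ft$.

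Theorem~\ref{thm:segal} now shows that the value of the left side at $n$ is the sum of $(u\Delta_M)(x^{-1}nx)$ over the fixed points of $n$ in $\Ad(G)\xi\cap\ft$. This set is $\Ad(N)\xi\cong N/N_L$, so the sum is the value of the right side.
\end{proof}

\begin{example}
Suppose $G$ is connected, $\xi$ is regular, and $u=1$. By Weyl's denominator formula, $\ind_T^G\Delta_M$ is the product of $1-\alpha^M$ over all roots $\alpha$. The lemma shows that the zero weight space of this virtual representation is $\C[W]$.
\end{example}

\begin{cor}\label{cor:induce}
We have $\Ind_{N_L}^ND(L)\subset D(G)$.
\end{cor}

\begin{proof}
Induction from $N_L$ to $N$ preserves lengths of weights. So it is enough to show that $\Ind_{N_L}^N(u|_{N_L})\in D(G)$ for $u\in R(L)$.

The element $\Delta_M-1$ is an integer combination of constituents of the representations $\fu^{\otimes iM}$ with $i\ge1$. Their weights $\mu$ satisfy $\mu(\xi)\ge M\varepsilon$, where $\varepsilon>0$ does not depend on $M$. Hence $(u\Delta_M)|_{N_L}$ converges to $u|_{N_L}$ as $M\to\infty$. Now apply Lemma~\ref{lem:cutoff}.
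\end{proof}

\subsection{Reduction to the simple case}\label{sec:reduction}
We prove Theorem~\ref{thm:B} by induction on $\dim G$.

\begin{lemma}\label{lem:noncentral}
Assume Theorem~\ref{thm:B} for all groups of dimension less than $\dim G$.
\begin{enumerate}
\item If $\sigma$ is an irreducible representation of $N$ with a weight that is not fixed by $W^\circ$, then $\sigma\in D(G)$.
\item If $V$ is a representation of $G$ on which the center of $\fg$ acts by zero, then $V^T\in D(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\mu$ be such a weight, and let $\xi\in\ft$ correspond to $\mu$ under the inner product. Then $\dim L<\dim G$, so $D(L)=R(N_L)$. The representation $\sigma$ is induced from the representation of $N_L$ on its $\mu$-weight space. Apply Corollary~\ref{cor:induce}.

In (2), no nonzero weight of $V$ is fixed by $W^\circ$. So $V|_N-V^T\in D(G)$ by (1).
\end{proof}

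The following proposition is proved in Sections~\ref{sec:ring} to~\ref{sec:E}.

\begin{prop}\label{prop:simple}
Suppose that $\fg$ is simple, that $\Int(\fg)\subset G\subset\Aut(\fg)$, and that $G/G^\circ$ does not have order three. Assume Theorem~\ref{thm:B} for all groups of dimension less than $\dim G$. Then $\omega_G$ is surjective.
\end{prop}

Granting it, we return to an arbitrary $G$.

\begin{lemma}\label{lem:extend}
Assume Theorem~\ref{thm:B} for all groups of dimension less than $\dim G$. Every irreducible representation $\chi$ of $W^\circ$ that is fixed by $W$ has an extension $\tilde\chi$ to $W$ with $\tilde\chi\in D(G)$.
\end{lemma}

\begin{proof}
Write $[\fg,\fg]$ as a sum of simple ideals $\fg_i$, and write $\chi$ as the corresponding product of representations $\chi_i$. Collect together isomorphic pairs $(\fg_i,\chi_i)$. The stabilizer $A$ of $\chi$ in $\Aut([\fg,\fg])$ is then a product of wreath products $A_i\wr S_{k_i}$, where $A_i$ is the stabilizer of $\chi_i$ in $\Aut(\fg_i)$. The adjoint action maps $G$ into $A$, and maps $T$ onto a maximal torus of $A$. By Lemma~\ref{lem:noncentral}(2), it is enough to find an element of $R(A)$ whose zero weight space is an extension of $\chi$. We may treat each wreath product separately.

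The group $A_i/A_i^\circ$ is a subgroup of $S_3$, so its Schur multiplier is trivial. Hence $\chi_i$ has an extension $\tilde\chi_i$ to the Weyl group of $A_i$. Also, $A_i/A_i^\circ$ does not have order three. Indeed, in type $D_4$ the six irreducible characters of degree three form two $S_3$-orbits of size three, and the other seven are fixed by $S_3$. So Proposition~\ref{prop:simple} gives representations $V_0,V_1$ of $A_i$ whose zero weight spaces $U_0,U_1$ satisfy $U_0\cong\tilde\chi_i\oplus U_1$.

Place $V_j$ in degree $j$, and let $A_i\wr S_{k_i}$ act on $(V_0\oplus V_1)^{\otimes k_i}$ with the Koszul sign rule. The zero weight space is $(U_0\oplus U_1)^{\otimes k_i}$. The projection $U_0\to U_1$ is a complex whose cohomology is $\tilde\chi_i$, in degree zero. By the K\"unneth formula, the alternating sum of the graded pieces of $(V_0\oplus V_1)^{\otimes k_i}$ has zero weight space $\tilde\chi_i^{\otimes k_i}$.
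\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\sigma$ be an irreducible representation of $N$, and let $\mu$ be one of its weights. We must show that $\sigma\in D(G)$. By Lemma~\ref{lem:noncentral}(1) we may assume that $W^\circ$ fixes $\mu$. Then $\mu$ extends uniquely to a character of $G^\circ$, and $\sigma|_{N^\circ}$ contains $\mu\otimes\chi$ for some irreducible representation $\chi$ of $W^\circ$.

Let $H\subset G$ be the preimage of the stabilizer of $(\mu,\chi)$ in $N/N^\circ=G/G^\circ$. By Clifford theory, $\sigma$ is induced from an irreducible representation of $N\cap H$ that is $(\mu\otimes\chi)$-isotypic. Since $G=NH$, Mackey's formula gives $\Ind_{N\cap H}^ND(H)\subset D(G)$. So we may assume $H=G$.

Take $\tilde\chi$ as in Lemma~\ref{lem:extend}, and put $\tau=\Hom_{N^\circ}(\mu\otimes\chi,\sigma)$. This is an $N$-stable subspace of $\Hom(\tilde\chi,\sigma)$ on which $N^\circ$ acts by $\mu$, and $\sigma\cong\tilde\chi\otimes\tau$. Letting $G^\circ$ act by the $G$-invariant character $\mu$ extends $\tau$ to $G=NG^\circ$. Both factors of $\sigma$ therefore lie in the ring $D(G)$.
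\end{proof}

\subsection{The image of $\omega_G$ is a ring}\label{sec:ring}
For the rest of the paper $G$ is as in Proposition~\ref{prop:simple}, and $I\subset R(W)$ is the image of $\omega_G$.

\begin{lemma}\label{lem:ring}
The group $I$ is a subring of $R(W)$, and it contains $J$.
\end{lemma}

\begin{proof}
By the definition of $D(G)$ and Lemma~\ref{lem:noncentral}(2), we have $I=D(G)\cap R(W)$. If $\xi\neq0$, then $\dim L<\dim G$, so $R(W_\xi)\subset D(L)$. Corollary~\ref{cor:induce} now gives $J\subset D(G)$.
\end{proof}

The next argument is in the spirit of Kac and Peterson~\cite{KP}, who used the basic representation to compare a Weyl group element with its lift.

\begin{lemma}\label{lem:exterior}
If $\fg$ is simply laced, then $\Lambda^i\fh\in I$ for all $i$.
\end{lemma}

\begin{proof}
The group $\Aut(\fg)$ acts on each $\cV_d$ and fixes the vacuum vector. So the isomorphism of Theorem~\ref{thm:FK} is $W$-equivariant. It shows that $\cV_d^T$ is the sum of $\Sym^d\fh$ and of products of lower symmetric powers of $\fh$. Since $I$ is a ring, induction on $d$ gives $\Sym^d\fh\in I$. The exterior powers are integer polynomials in the symmetric powers.
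\end{proof}

\subsection{Surjectivity of $\omega_G$ for types $A_\ell$ and $E_6$}
If $G$ is connected, then Lemma~\ref{lem:exterior} and Theorem~\ref{thm:marin} give $I=R(W)$.

Otherwise $W=W^\circ\times\{\pm1\}$. The nontrivial character $\delta$ of $W/W^\circ=G/G^\circ$ lies in $I$. So does $\delta^i\otimes\Lambda^i\fh$, which is the inflation of the $i$th exterior power of the reflection representation of $W^\circ$. Since $R(W)=R(W^\circ)[\delta]$, we again have $I=R(W)$.

\subsection{Surjectivity of $\omega_G$ for types $B_\ell$, $C_\ell$, and ${}^2D_\ell$}\label{sec:BC}
Here $G$ is $\mathrm{SO}_{2\ell+1}$, $\mathrm{Sp}_{2\ell}/\{\pm1\}$, or $\mathrm O_{2\ell}/\{\pm1\}$. In each case $W$ is the group $W_\ell$ of signed permutations of $\ell$ letters.

Under the induction product, $\bigoplus_\ell R(W_\ell)$ is the polynomial ring on elements $h_k$ and $h_k'$ for $k\ge1$; see~\cite[Chapter I, Appendix B]{Mac}. Here $h_k$ is the trivial character of $W_k$, and $h'_k$ is the product of the signs. Put
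\[
g_k=\Ind_{S_k}^{W_k}1=\sum_{i=0}^kh_ih'_{k-i}.
\]
The $h_k$ and $g_k$ also generate this ring. A monomial of degree $\ell$ that involves $g_k$ lies in $J$, because $S_k\times W_{\ell-k}$ is the stabilizer of $(1^k,0^{\ell-k})$. A monomial in the $h_k$ alone is inflated from the quotient $S_\ell$ of $W$. Therefore
\begin{equation}\label{eq:B}
R(W)=R(S_\ell)+J.
\end{equation}

The elliptic elements are those whose cycles are all negative, and their images meet every class of $S_\ell$. By~\eqref{eq:B}, an element of $R(W)$ that vanishes on them lies in $J$. So we may regard $R(W)/J$ as a ring of functions of the cycle lengths $(\ell_1,\dots,\ell_r)$ of an elliptic element $w$. By Theorem~\ref{thm:marin}, this ring is generated by the coefficients of $b(q)=\prod_i(1-q^{\ell_i})$. It is also generated by the coefficients of $a(q)=\prod_i(1+q^{\ell_i})=\det(1-qw\mid\fh)$, since
\[
b(q)=\prod_{j\ge0}a(q^{2^j})^{-1}.
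\]

For $\mathrm O_{2\ell}/\{\pm1\}$, Lemma~\ref{lem:exterior} now gives $I=R(W)$. In the other two cases, let $n$ be a lift of $w$ to $\mathrm{Sp}_{2\ell}$ or $\mathrm{SO}_{2\ell+1}$. On the standard representation we have (see~\cite[Section 3]{DH})
\[
\det(1-qn)=a(q^2)\quad\text{or}\quad\det(1-qn)=(1-(-1)^rq)\,b(q^2),
\]
respectively. The even exterior powers of the standard representation are representations of $G$. By~\eqref{eq:trace}, their zero weight spaces give the coefficients of $a$ or of $b$. So $I=R(W)$.

\subsection{Surjectivity of $\omega_G$ for type $D_\ell$}
Let $G=\mathrm{SO}_{2\ell}/\{\pm1\}$. By Section~\ref{sec:BC}, $I$ contains the group $R'$ of virtual characters of $W$ that are restricted from $W_\ell$. If $\ell$ is odd, then $R'=R(W)$. So suppose $\ell=2m$.

Write $W=E\rtimes S_\ell$, where $E$ is the group of even sign changes. The product of the first $m$ signs is a character $\eta$ of $E$, whose stabilizer in $S_\ell$ is $S_m\wr S_2$. For an irreducible character $\alpha$ of $S_m$, let $\alpha^\pm$ be the two extensions of $\alpha\otimes\alpha$ to $S_m\wr S_2$. Let $\chi_\alpha^\pm$ be the character of $W$ induced from $\eta\otimes\alpha^\pm$. These are the only irreducible characters outside $R'$, and $\chi_\alpha^++\chi_\alpha^-\in R'$.

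For $f\in R(S_\ell)$, define a class function $f^{(2)}$ on $S_m$ by evaluating $f$ on the cycle type with all parts doubled. The function $\alpha^+-\alpha^-$ vanishes on $S_m\times S_m$. If $s$ is the swap, then its value at $(u_1,u_2)s$ is $2\alpha(u_1u_2)$, and the cycle type of $(u_1,u_2)s$ is the double of that of $u_1u_2$. Frobenius reciprocity therefore gives
\[
\Ind_{S_\ell}^Wf\equiv\sum_\alpha\langle f^{(2)},\alpha\rangle\,\chi^+_\alpha\pmod{R'}.
\]
If $f$ is the permutation character of the Young subgroup of shape $2\nu$, then $f^{(2)}$ is the permutation character of shape $\nu$. These span $R(S_m)$ over $\Z$. Since $S_\ell$ is the stabilizer of $(1,\dots,1)$, we conclude that $R(W)=R'+J=I$.

\subsection{A criterion for the remaining types}
It remains to treat $G_2$, $F_4$, $E_7$, $E_8$, and the full automorphism group in type $D_4$. For the last group, $W$ acts on $\ft$ as the Weyl group of type $F_4$. So Lemma~\ref{lem:saturated} applies in all five cases.

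Let $\cE$ be the set of elliptic classes of $W$, and put
\[
z(w)=\frac{|C_W(w)|}{\det(1-w\mid\fh)}\qquad(w\in\cE).
\]

\begin{lemma}\label{lem:criterion}
Let $B$ be a subring of the image of $I$ in $\Z^\cE$. If $[\Z^\cE:B]^2<4\prod_{w\in\cE}z(w)$, then $I=R(W)$.
\end{lemma}

\begin{proof}
Let $\bar R$ be the image of $R(W)$ in $\Z^\cE$. Consider the elliptic pairing
\[
\langle f,g\rangle=\sum_{w\in\cE}f(w)g(w)/z(w).
\]
It takes integer values on $\bar R$, because it computes the multiplicity of the trivial character in $fg\sum_i(-1)^i\Lambda^i\fh$. So the Gram determinant of $\bar R$ is a positive integer. The Gram determinant of $B$ is $[\bar R:B]^2$ times this integer. It also equals $[\Z^\cE:B]^2/\prod z(w)$, which is less than $4$. Hence $B=\bar R$. Lemmas~\ref{lem:saturated} and~\ref{lem:ring} finish the proof.
\end{proof}

We bound $[\Z^\cE:B]$ one prime $p$ at a time. Say that two classes are in the same \emph{$p$-block} if the generators of $B$ agree on them modulo $p$. The ring $B\otimes\Z_p$ is a product of local rings, namely its restrictions to the $p$-blocks. So the $p$-adic valuation of the index is a sum over the $p$-blocks.

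A block with one element contributes nothing. A block $\{w_1,\dots,w_k\}$ contributes at most the valuation of $\det(f_i(w_j))$, for any $f_1,\dots,f_k\in B$. We use two kinds of lists $(f_i)$.
\begin{itemize}
\item The list $1,f,\dots,f^{k-1}$ gives the Vandermonde determinant of the values of $f$.
\item A list is \emph{triangular} if $f_i(w_j)=0$ for $j<i$. Its determinant is the product of its \emph{diagonal entries} $f_i(w_i)$.
\end{itemize}

We name a class by its characteristic polynomial on $\fh$, writing for example $12.6.2^2$ for the product $\Phi_{12}\Phi_6\Phi_2^2$ of cyclotomic polynomials. We write $\tau(w)$ for the trace of $w$ on $\fh$. The classes and their sizes, from which $z(w)$ is computed, are tabulated in~\cite{C1}.

\subsection{Surjectivity of $\omega_G$ for types $G_2$ and $F_4$, and for $\Aut(D_4)$}
In type $G_2$ the elliptic classes are $6$, $3$, and $2^2$. They have $z=6,2,3$ and $\tau=1,-1,-2$. The character $\tau$ comes from the adjoint representation, and $B=\Z[\tau]$ has index $6$. Since $\prod z(w)=36$, Lemma~\ref{lem:criterion} applies.

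In the other two cases $W=W(D_4)\rtimes S_3$. Let $a$ be the inflation of the irreducible character of degree two of $S_3$. For $F_4$, it is the zero weight space of the $26$-dimensional representation. For $\Aut(D_4)$, it is a character of $G/G^\circ$. So we may take $B=\Z[a,\tau]$ in both cases.
\[
\begin{array}{c|ccccccccc}
w&12&6^2&3^2&(6.2^2)'&(6.2^2)''&4^2&2^4&8&4.2^2\\\hline
z&12&72&8&9&9&24&72&4&4\\
a&-1&-1&-1&-1&2&2&2&0&0\\
\tau&0&2&-2&-1&-1&0&-4&0&-2
\end{array}
\]
There are four blocks with more than one element.
\begin{itemize}
\item For $p=2$, the powers of $\tau$ on $\{12,6^2,3^2\}$ give valuation $4$.
\item For $p=2$, the list $1,\tau,a,a\tau$ on $(8,\ 4.2^2,\ 4^2,\ 2^4)$ is triangular and gives valuation $5$.
\item For $p=3$, the list $1,a$ on $\{12,4^2\}$ gives valuation $1$.
\item For $p=3$, the list $1,\ \tau+1,\ a+1,\ (a+1)(\tau+1)$ on $((6.2^2)',\ 6^2,\ (6.2^2)'',\ 2^4)$ is triangular and gives valuation $4$.
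\end{itemize}
So the index divides $2^93^5$. Since $\prod z(w)=2^{18}3^{10}$, Lemma~\ref{lem:criterion} applies.

\subsection{Surjectivity of $\omega_G$ for types $E_7$ and $E_8$}\label{sec:E}
By Lemma~\ref{lem:exterior}, we may take $B$ to be generated by the coefficients of the characteristic polynomial. The $p$-blocks are then found by reducing this polynomial modulo $p$. If $p\nmid m$, then $\Phi_{mp^j}$ is congruent to a power of $\Phi_m$, and the $\Phi_m$ with $p\nmid m$ are pairwise coprime modulo $p$. In particular, only the primes $p\le7$ contribute.

\subsubsection{Type $E_8$}
The thirty elliptic classes are as follows.
\[
\begin{array}{lr|lr|lr|lr|lr}
w&z&w&z&w&z&w&z&w&z\\\hline
30&30&18.2^2&27&12.6.2^2&36&6^4&155520&6.2^6&4860\\
24&24&14.2^2&7&10^2&600&6^3.2^2&1944&5^2&24\\
20&20&12^2&288&10.6.2^2&15&6^2.3^2&192&4^4&2880\\
15&30&12.6^2&288&10.2^4&75&6^2.2^4&162&4^2.2^4&288\\
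18.6&54&12.3^2&32&8^2&48&6.4^2.2^2&36&3^4&1920\\
9.3&6&12.4^2&18&8.4.2^2&8&6.3^2.2^2&24&2^8&2721600
\end{array}
\]
We have $\prod z(w)=2^{88}\,3^{56}\,5^{14}\,7^2$.

Write the characteristic polynomial as $t^4Q(t+t^{-1})$, and put
\[
Q(x)=x^4+c_1x^3+c_2x^2+c_3x+c_4,\qquad Q(y-2)=y^4-e_1y^3+e_2y^2-e_3y+e_4.
\]
The functions $c_i$ and $e_i$ lie in $B$. The next table lists the blocks for which the powers of one function $f$ suffice. Its last column is the valuation of the Vandermonde determinant.
\[
\begin{array}{c|l|c|l|c}
p&\text{block}&f&\text{values of }f&\text{valuation}\\\hline
2&30,\ \ 15&\tau&-1,\,1&1\\
2&18.6,\ \ 9.3&\tau&1,\,-1&1\\
2&12.4^2,\ \ 6^2.2^4&\tau&0,\,-2&1\\
2&6.4^2.2^2,\ \ 6.2^6&\tau&-1,\,-5&2\\
2&20,\ \ 10^2,\ \ 5^2&\tau&0,\,2,\,-2&4\\
2&12.6.2^2,\ \ 6^3.2^2,\ \ 6.3^2.2^2&\tau&-1,\,1,\,-3&4\\\hline
3&30,\ \ 10^2&\tau&-1,\,2&1\\
3&15,\ \ 5^2&\tau&1,\,-2&1\\
3&10.6.2^2,\ \ 10.2^4&\tau&0,\,-3&1\\
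3&9.3,\ \ 3^4&\tau&-1,\,-4&1\\
3&6^2.3^2,\ \ 6.3^2.2^2&\tau&0,\,-3&1\\
3&24,\ \ 8^2&c_4&1,\,4&1\\
3&12^2,\ \ 12.4^2,\ \ 4^4&c_2&-6,\,-3,\,0&3\\\hline
5&30,\ \ 6^4&\tau&-1,\,4&1\\
5&15,\ \ 3^4&\tau&1,\,-4&1\\
5&10.6.2^2,\ \ 6.2^6&\tau&0,\,-5&1\\
5&20,\ \ 4^4&c_2&-5,\,0&1\\
5&10^2,\ \ 10.2^4,\ \ 2^8&\tau&2,\,-3,\,-8&3\\\hline
7&14.2^2,\ \ 2^8&\tau&-1,\,-8&1
\end{array}
\]

There are four other blocks with more than one element. For $p=2$ they are
\[
\begin{array}{l|rrrr}
&c_1&c_2&c_3&c_4\\\hline
4^4&0&0&0&0\\
8.4.2^2&2&-2&-4&0\\
8^2&0&-4&0&4\\
4^2.2^4&4&4&0&0\\
2^8&8&24&32&16
\end{array}
\qquad\qquad
\begin{array}{l|rrrr}
&c_1&c_2&c_3&c_4\\\hline
24&0&-4&0&1\\
12^2&0&-6&0&9\\
12.6^2&-2&-2&6&-3\\
6^2.3^2&0&-2&0&1\\
12.3^2&2&-2&-6&-3\\
6^4&-4&6&-4&1\\
3^4&4&6&4&1
\end{array}
\]
On the left block, the list
\[
1,\quad c_1,\quad c_4,\quad 2c_1+c_3,\quad(c_1-4)(2c_1+c_3)
\]
is triangular with diagonal entries $1,2,4,8,192$. This gives valuation $12$. On the right block, the list
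\[
1,\quad c_2+4,\quad c_1,\quad 2c_1+4c_2+c_4+15,\quad c_1(c_1+2),\quad 3c_1+c_3,\quad(c_1+4)(3c_1+c_3)
\]
is triangular with diagonal entries $1,-2,-2,8,8,-16,128$. This gives valuation $19$.

For $p=3$ they are
\[
\begin{array}{l|rrrr}
&c_1&c_2&c_3&c_4\\\hline
4^2.2^4&4&4&0&0\\
6.4^2.2^2&1&-2&0&0\\
12.6.2^2&1&-5&-3&6\\
12.6^2&-2&-2&6&-3
\end{array}
\qquad\qquad
\begin{array}{l|rrrr}
&e_1&e_2&e_3&e_4\\\hline
2^8&0&0&0&0\\
6.2^6&3&0&0&0\\
6^2.2^4&6&9&0&0\\
18.2^2&6&9&3&0\\
6^3.2^2&9&27&27&0\\
18.6&9&27&30&9\\
6^4&12&54&108&81
\end{array}
\]
On the left block, the list $1,\ c_1-4,\ c_3,\ 2c_3+c_4$ is triangular with diagonal entries $1,-3,-3,9$. This gives valuation $4$. On the right block, the list
\begin{equation}\label{eq:list}
1,\quad e_1,\quad e_2,\quad e_3,\quad(e_1-6)e_3,\quad e_4,\quad(e_1-9)e_4
\end{equation}
is triangular with diagonal entries $1,3,9,3,81,9,243$. This gives valuation $15$.

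The totals for $p=2,3,5,7$ are $13+12+19=44$, $9+4+15=28$, $7$, and $1$. So the index divides $2^{44}\,3^{28}\,5^7\,7$. The square of this number is $\prod z(w)$, and Lemma~\ref{lem:criterion} applies.

\subsubsection{Type $E_7$}
The twelve elliptic classes are as follows.
\[
\begin{array}{lr|lr|lr|lr}
w&z&w&z&w&z&w&z\\\hline
18.2&9&10.6.2&15&6^3.2&648&6.2^5&135\\
14.2&7&10.2^3&15/2&6^2.2^3&27&4^2.2^3&24\\
12.6.2&12&8.4.2&4&6.3^2.2&8&2^7&22680
\end{array}
\]
We have $\prod z(w)=2^{15}\,3^{20}\,5^4\,7^2$.

One $3$-block is $(2^7,\ 6.2^5,\ 6^2.2^3,\ 18.2,\ 6^3.2)$. After multiplication by $\Phi_2$, these are the first five polynomials in the last block above. So the first five functions in~\eqref{eq:list} give valuation $8$. The other blocks with more than one element are handled by the powers of $\tau$.
\[
\begin{array}{c|l|l|c}
p&\text{block}&\text{values of }\tau&\text{valuation}\\\hline
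2&12.6.2,\ \ 6^3.2,\ \ 6.3^2.2&0,\,2,\,-2&4\\
2&8.4.2,\ \ 4^2.2^3,\ \ 2^7&-1,\,-3,\,-7&4\\
3&12.6.2,\ \ 4^2.2^3&0,\,-3&1\\
3&10.6.2,\ \ 10.2^3&1,\,-2&1\\
5&10.2^3,\ \ 2^7&-2,\,-7&1\\
5&10.6.2,\ \ 6.2^5&1,\,-4&1\\
7&14.2,\ \ 2^7&0,\,-7&1
\end{array}
\]
So the index divides $2^8\,3^{10}\,5^2\,7$. The square of this number is $2\prod z(w)$, and Lemma~\ref{lem:criterion} applies.

This completes the proof of Proposition~\ref{prop:simple}, and hence of Theorems~\ref{thm:A} and~\ref{thm:B}.\qed

\begin{remark*}
The exterior powers of $\fh$ do not generate $R(W)$ in types $E_7$ and $E_8$~\cite[Section 6]{Ma}. The calculation above shows that they do generate $R(W)/J$. Thus, on elliptic elements, every character of these two groups is an integer polynomial in the coefficients of the characteristic polynomial.
\end{remark*}

\end{document}
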